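\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\AAA}{{\mathcal{A}}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\symmdiff}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}
\title{Diameter of gallery graphs by sliding along a modular line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reduced words, minimal gallery, supersolvable arrangement,
modular line, diameter}
\subjclass[2020]{52C35, 20F55, 05C12}

\begin{abstract}
We give a short, self-contained proof of the Reiner--Roichman formula for
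the diameter of the graph of minimal galleries in a supersolvable
arrangement, and hence of the graph of reduced words for the longest element
in types $A$ and $B$. The proof slides the crossing points of a gallery
parallel to a modular line, like beads on an abacus.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Let $w_0$ be the longest element of the symmetric group $\sym_n$, and let
$s_i=(i,i+1)$. A reduced word for $w_0$ in the letters $s_i$ can be rewritten
by the \emph{braid moves}
\[
s_is_j\leftrightarrow s_js_i\quad(|i-j|\geq 2),
\qquad\qquad
s_is_{i+1}s_i\leftrightarrow s_{i+1}s_is_{i+1}.
\]
These moves are the edges of a graph $G(w_0)$ on the reduced words. Every
finite Coxeter group has such a graph, and Tits~\cite{Tits} proved that it is
connected. For $\sym_n$, Autord and Dehornoy~\cite{AD} found that its diameter
has order $n^4$. Reiner and Roichman~\cite{RR} then obtained the exact value
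from a theorem about hyperplane arrangements. Our purpose is to give a simpler
proof of that theorem.

\subsection{The diameter theorem}

Let $\AAA$ be a central, essential arrangement in $\RR^d$ with a base chamber
$c_0$, and let $L_2$ be its set of codimension-two flats. A minimal gallery
from $c_0$ to $-c_0$ passes each flat of $L_2$ on one of two sides. The graph
$G_2(\AAA)$ has these galleries as vertices, and two are adjacent when they
disagree at exactly one flat. Precise definitions are in
Sections~\ref{section:galleries} and~\ref{section:supersolvable}.

\begin{theorem}[{Reiner--Roichman \cite[Theorem 1.1]{RR}}]
\label{thm:main}
If $\AAA$ is supersolvable and $c_0$ is incident to a modular flag, then
$\diam G_2(\AAA)=|L_2|$.

In particular, in types $A_{n-1}$, $B_n$ and $I_2(m)$ the graph $G(w_0)$ has
the diameter listed in Table~\ref{table}.
\end{theorem}

\begin{table}[h]
\caption{}\label{table}
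\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|}\hline
$W$ & $\diam G(w_0)$ \\ \hline\hline
$A_{n-1}$ & $\frac{1}{24}n(n-1)(n-2)(3n-5)$ \\ \hline
$B_n$ & $\frac{1}{6}n(n-1)(3n^2-5n+1)$ \\ \hline
$I_2(m)$ & $1$ \\ \hline
\end{tabular}
\end{table}

\subsection{Earlier proofs}

The proof in \cite{RR} moves an arbitrary gallery toward a distinguished one.
Each move has to be located in the order in which the gallery crosses the
hyperplanes. This takes a linear ordering of certain sets of chambers, an
analysis of a rank three configuration, and a division into cases. One must
then show that reversing a block of the order yields a gallery again. That
step was missing from \cite{RR}. McConville supplied it by proving that the
biclosed sets of a supersolvable arrangement all come from chambers, and he
gave a complete proof in \cite[Theorem 6.6]{McC}. Assaf~\cite{Assaf} gave a
different argument for type $A$, using balanced tableaux.

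Here a gallery is described by the \emph{points} at which it crosses the
hyperplanes containing a modular line $\ell$. We slide these points parallel
to $\ell$. Each position gives a gallery by joining the dots, and a move
occurs each time a point passes through a flat. Thus no move has to be
located or validated, and none of the steps just listed is needed. The outcome
is an exact recursion for the diameter (Theorem~\ref{thm:recursion}), which
does not assume supersolvability.

Several ingredients are not new. Induction along a modular line is the
standard approach to these arrangements \cite{BEZ}, and is used in
\cite{RR,McC}. Our upward slide is a geometric form of the sorting procedure
in \cite[\S4]{RR}, which generalizes \cite[Lemma 1.2]{AD}. Averaging the
lengths of two routes is the idea of \cite[Proposition 3.12]{RR}. A projection
with two extreme lifts is the setting of Rambau's Suspension Lemma, which
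McConville applied to these galleries in \cite{McCposets}. We use no result
from these papers.

Section~\ref{section:galleries} defines $G_2$ and crossing points.
Section~\ref{section:sliding} contains the sliding argument.
Section~\ref{section:supersolvable} deduces Theorem~\ref{thm:main}.

\section{Galleries and their crossing points}
\label{section:galleries}

For each $H\in\AAA$ choose a linear form $\alpha_H$ with kernel $H$ that is
positive on $c_0$. For $x\in\RR^d$ put
\[
N(x):=\{H\in\AAA:\alpha_H(x)<0\}.
\]
This set is constant on each chamber, and it determines the chamber.

Two chambers are adjacent if exactly one hyperplane separates them. By a
\emph{gallery} we always mean a shortest path of adjacent chambers from $c_0$
to $-c_0$. A generic segment between two chambers crosses just the hyperplanes
that separate them, once each and one at a time. So the galleries are the
paths from $c_0$ that cross every hyperplane exactly once. We identify a
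gallery with the order of its crossings. Restricting this order to a
subarrangement gives a gallery of that subarrangement, based at the chamber
containing $c_0$.

A \emph{flat} is an intersection of hyperplanes of $\AAA$. For a flat $X$, let
$\AAA_X$ be the set of hyperplanes containing $X$. We may view $\AAA_X$ in
$\RR^d$ or in $\RR^d/X$, since its chambers and galleries are the same either
way.

\begin{defn}
For galleries $r,r'$, let $L_2(r,r')$ be the set of $X\in L_2$ such that $r$
and $r'$ restrict to different galleries of $\AAA_X$. The graph $G_2(\AAA)$
joins $r$ to $r'$ when $|L_2(r,r')|=1$. We write $\dist$ for its distance
function.
\end{defn}

For $X\in L_2$ the chambers of $\AAA_X$ form a cycle. Hence $\AAA_X$ has two
galleries, each the reverse of the other as an order. So for distinct
$H,H'\in\AAA$,
\begin{equation}
\label{eq:pairs}
H\cap H'\in L_2(r,r')
\iff
r\text{ and }r'\text{ cross }H,H'\text{ in opposite orders}.
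\end{equation}
In particular, $L_2(r,r')=\varnothing$ only when $r=r'$.

\begin{defn}
A \emph{wall point} of $H$ is a point of $H$ that lies on no other hyperplane
of $\AAA$. A gallery \emph{crosses $H$ at} the wall point $p$ if $N(p)$ is the
set of hyperplanes that it crosses before $H$.
\end{defn}

Every gallery crosses $H$ at some wall point: intersect $H$ with a segment
joining the chambers just before and just after the crossing. In the other
direction, we can join the dots.

\begin{proposition}
\label{prop:dots}
Let $q_1,\dots,q_k$ be wall points of $K_1,\dots,K_k\in\AAA$ such that
$N(q_i)\cup\{K_i\}\subseteq N(q_{i+1})$ for all $i<k$. Then some gallery
crosses $K_1,\dots,K_k$, in this order, at $q_1,\dots,q_k$.
\end{proposition}

\begin{proof}
The two chambers next to $q_i$ have the sets $N(q_i)$ and
$N(q_i)\cup\{K_i\}$. List $c_0$, then these two chambers for $i=1,\dots,k$ in
turn, then $-c_0$. The sets $N$ weakly increase along the list. Joining
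consecutive chambers by generic segments therefore crosses each hyperplane
exactly once, and $K_i$ is crossed right after the hyperplanes of $N(q_i)$.
\end{proof}

\section{Sliding along a modular line}
\label{section:sliding}

In this section $d\geq2$, and $\ell$ is a one-dimensional flat with the
following two properties.
\begin{itemize}
\item[(M)] Each flat in $T:=\{X\in L_2: X\not\supseteq\ell\}$ lies in a
hyperplane of $\AAA_\ell$.
\item[(I)] The closure of $c_0$ contains a nonzero vector $v\in\ell$.
\end{itemize}
Call the direction of $v$ \emph{up}. We have $\alpha_H(v)=0$ for
$H\in\AAA_\ell$, and $\alpha_H(v)>0$ for all other $H$. So as a point $x$
moves up, the set $N(x)\cap\AAA_\ell$ stays fixed, while
\[
N'(x):=N(x)\setminus\AAA_\ell
\]
shrinks from $\AAA\setminus\AAA_\ell$ (far down) to $\varnothing$ (far up).

For $X\in T$, the hyperplane in (M) can only be $K=X+\ell$. Thus $X=K\cap H$
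for some $H\notin\AAA_\ell$, and $X$ cuts $K$ into an upper half, where
$\alpha_H>0$, and a lower half, where $\alpha_H<0$.

\begin{defn}
For a gallery $r$, let $\bar r$ be its restriction to $\AAA_\ell$. Let $D(r)$
be the set of $X\in T$ such that $r$ crosses $X+\ell$ at a point below $X$.
\end{defn}

With $X=K\cap H$ as above, $X\in D(r)$ says exactly that $r$ crosses $H$
before $K$. So $D(r)$ does not depend on the choice of crossing points. The
flats of $L_2\setminus T$ are the codimension-two flats of $\AAA_\ell$, and
therefore \eqref{eq:pairs} gives
\begin{equation}
\label{eq:split}
L_2(r,r')=L_2(\bar r,\bar r')\ \sqcup\ \bigl(D(r)\symmdiff D(r')\bigr),
\end{equation}
where $\symmdiff$ is symmetric difference. In particular, $\bar r$ and $D(r)$
determine $r$.

\begin{proposition}
\label{prop:slide}
Each gallery $g$ of $\AAA_\ell$ is the restriction of galleries $g^+,g^-$ of
$\AAA$ with $D(g^+)=\varnothing$ and $D(g^-)=T$. Every gallery $r$ with
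$\bar r=g$ satisfies
\[
\dist(r,g^+)\leq|D(r)|,\qquad \dist(r,g^-)\leq|T|-|D(r)|.
\]
\end{proposition}

\begin{proof}
{\sf Rods and marks.}
Write $g=(K_1,\dots,K_k)$. Choose a point $p_i$ at which $g$, as a gallery of
$\AAA_\ell$, crosses $K_i$. Call the line $p_i+\RR v$ the $i$th \emph{rod}. A
point $x$ of this rod lies on $K_i$ and on no other hyperplane of $\AAA_\ell$,
and $N(x)\cap\AAA_\ell=\{K_1,\dots,K_{i-1}\}$.

By (M), each $X\in T$ meets exactly one rod, namely the one in $X+\ell$, and
it does so in a single point. Call this point the \emph{mark} of $X$. A point
of the $i$th rod lying on some $H\neq K_i$ is the mark of $K_i\cap H$, so
unmarked points are wall points for $\AAA$. Different flats have different
marks. Indeed, if distinct $H,H'\notin\AAA_\ell$ pass through one point of the
$i$th rod, then $H\cap H'\in T$ meets that rod and so lies in $K_i$, which
gives $K_i\cap H=H\cap H'=K_i\cap H'$.

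\smallskip\noindent
{\sf Beads.}
Put a \emph{bead} at an unmarked point $q_i$ of each rod. If
\begin{equation}
\label{eq:chain}
N'(q_1)\subseteq N'(q_2)\subseteq\dots\subseteq N'(q_k),
\end{equation}
then Proposition~\ref{prop:dots} gives a gallery that restricts to $g$ and
crosses each $K_i$ at $q_i$. Its set $D$ consists of the flats whose mark is
above the bead on the same rod. Putting all beads far up gives $g^+$, and
putting them all far down gives $g^-$.

\smallskip\noindent
{\sf Sliding.}
Given $r$, choose the $p_i$ to be points at which $r$ crosses $K_i$, and start
with $q_i=p_i$. Then \eqref{eq:chain} holds. Slide the first bead far up, then
the second, and so on. While $q_i$ rises, $N'(q_i)$ shrinks and the sets
before it are empty, so \eqref{eq:chain} persists. Passing a mark removes one
flat from $D$, and by \eqref{eq:split} this is a step along an edge of
$G_2(\AAA)$. We reach $g^+$ in $|D(r)|$ steps.

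Starting again from $r$, slide the last bead far down, then the one before it,
and so on. Now $N'(q_i)$ grows and the sets after it equal
$\AAA\setminus\AAA_\ell$, so \eqref{eq:chain} again persists. We reach $g^-$
in $|T|-|D(r)|$ steps.
\end{proof}

\begin{theorem}
\label{thm:recursion}
Under {\rm(M)} and {\rm(I)}, one has
$\diam G_2(\AAA)=\diam G_2(\AAA_\ell)+|T|$.
\end{theorem}

\begin{proof}
By \eqref{eq:split}, the maps $g\mapsto g^+$ and $g\mapsto g^-$ send edges to
edges. Given galleries $r,r'$, put $g=\bar r$, $h=\bar r'$ and
$a=|D(r)|+|D(r')|$. Travelling from $r$ to $r'$ through $g^+,h^+$, or through
$g^-,h^-$, we get
\[
\dist(r,r')\leq\dist(g,h)+\min\bigl(a,\,2|T|-a\bigr)\leq\dist(g,h)+|T|.
\]
Conversely, by \eqref{eq:split}, an edge of $G_2(\AAA)$ either moves the
restriction along an edge and fixes $D$, or fixes the restriction and changes
$D$ by one flat. Hence $\dist(g^+,h^-)\geq\dist(g,h)+|T|$ for all galleries
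$g,h$ of $\AAA_\ell$.
\end{proof}

\begin{example}
For $\sym_4$, take $c_0=\{x_1<x_2<x_3<x_4\}$ and $v=e_4$, and write reduced
words by their subscripts. Over $g=121$ the three rods lie in $x_1=x_2$,
$x_1=x_3$ and $x_2=x_3$, and each has two marks. For $r=312312$, the first two
beads are between their marks and the third is below both. Sliding up gives
\[
312312\to132312\to123212\to123121\to121321=g^+,
\]
and sliding down gives $312312\to312132\to321232=g^-$. There are $|T|=6$ moves
in all, and the diameter is $1+6=7$.
\end{example}

\section{Supersolvable arrangements and reflection groups}
\label{section:supersolvable}

Order the flats by reverse inclusion. They form a lattice $L$ whose rank
function $\rho$ is codimension.

\begin{defn}
A flat $Y$ is \emph{modular} if
$\rho(X\vee Y)+\rho(X\wedge Y)=\rho(X)+\rho(Y)$ for every flat $X$. A
\emph{modular flag} is a chain $X_0\subset X_1\subset\dots\subset X_d$ of
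modular flats with $\dim X_i=i$. The arrangement is \emph{supersolvable}
\cite{Stanley} if it has such a flag. A chamber is \emph{incident} to the flag
if its closure contains a nonempty open subset of each $X_i$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first assertion]
Use induction on $d$. For $d=1$ there is one gallery, and $L_2$ is empty. For
$d\geq2$ take $\ell=X_1$. Incidence gives (I). If $X\in T$, then
$X\vee\ell=\{0\}$, so $\rho(X\wedge\ell)=2+(d-1)-d=1$. Thus $X\wedge\ell$ is a
hyperplane containing $X$ and $\ell$, which gives (M).

The lattice of $\AAA_\ell$ is the interval $[\RR^d,\ell]$ of $L$, with the
same ranks, joins and meets. So the flats $X_i/\ell$ for $i\geq1$ form a
modular flag in $\RR^d/\ell$, and the image of $c_0$ is incident to it. By
induction $\diam G_2(\AAA_\ell)=|L_2|-|T|$, and Theorem~\ref{thm:recursion}
gives $\diam G_2(\AAA)=|L_2|$.
\end{proof}

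What remains is the usual translation between words and galleries, noted in
\cite{RR}, and a count of flats. We include both for completeness.

Let $\AAA$ be the arrangement of a finite reflection group, with simple
reflections in the walls of $c_0$. We recall two standard facts
\cite[Chapter 1]{AB}. First, reading a word $t_1t_2\cdots$ as the path
$c_0,t_1c_0,t_1t_2c_0,\dots$ identifies the reduced words for $w_0$ with the
galleries. Second, let $s\neq t$ be simple reflections with $st$ of order $m$,
and let $X$ be the intersection of the corresponding walls of a chamber. Read
from that chamber, the words $sts\cdots$ and $tst\cdots$ of length $m$ cross
exactly the hyperplanes of $\AAA_X$, in opposite orders. A braid move
exchanges two such factors.

\begin{proposition}
\label{prop:words}
This identification takes $G(w_0)$ to $G_2(\AAA)$.
\end{proposition}

\begin{proof}
A braid move reverses a consecutive block $\AAA_X$ of the crossing order, so
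it is an edge of $G_2(\AAA)$ by \eqref{eq:pairs}.

For the converse (compare \cite[\S4]{McC}), suppose $L_2(r,r')=\{X\}$. Where
$r$ and $r'$ first diverge, let them read the letters $s$ and $t$ and cross
$H$ and $H'$, respectively. Then $X=H\cap H'$ by \eqref{eq:pairs}. The two
galleries order $\AAA_X$ oppositely, so their common prefix contains no member
of $\AAA_X$, and $r$ crosses $H$ first and $H'$ last within $\AAA_X$. A
hyperplane $K$ that $r$ crosses between $H$ and $H'$ is crossed by $r'$ after
$H'$, so $K\cap H'=X$. Hence $r$ crosses $\AAA_X$ as a consecutive block
beginning with $H$, that is, it reads $sts\cdots$ there. The braid move on
this factor produces a gallery that orders every pair of hyperplanes as $r'$
does, and so equals $r'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second assertion]
In type $I_2(m)$ there are two galleries, and they differ at the single flat
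$\{0\}$ of $L_2$.

In type $A_{n-1}$ the hyperplanes are $x_i=x_j$ in $\RR^n/\RR(1,\dots,1)$, and
we take $c_0=\{x_1<\dots<x_n\}$. In type $B_n$ they are $x_i=0$ and
$x_i=\pm x_j$ in $\RR^n$, and we take $c_0=\{0<x_1<\dots<x_n\}$. In both cases
$v=e_n$ satisfies (I), and $\AAA_\ell$ is the arrangement of the same type
with $n-1$ in place of $n$. The other hyperplanes have the form $x_n=f$, where
$f\in\{x_i\}_{i<n}$ in type $A$ and $f\in\{0,\pm x_i\}_{i<n}$ in type $B$. Two
of them meet inside a hyperplane $f=f'$ of $\AAA_\ell$, so (M) holds.
Theorem~\ref{thm:recursion}, applied down to rank one, and
Proposition~\ref{prop:words} give $\diam G(w_0)=|L_2|$.

In type $A_{n-1}$ the flats of $L_2$ have the forms $\{x_i=x_j=x_k\}$ and
$\{x_i=x_j,\ x_k=x_l\}$, with distinct indices. Hence
\[
|L_2|=\binom n3+3\binom n4=\frac{n(n-1)(n-2)(3n-5)}{24}.
\]
In type $B_n$ they have the forms $\{x_i=x_j=0\}$, $\{x_i=\pm x_j=\pm x_k\}$,
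$\{x_i=0,\ x_j=\pm x_k\}$ and $\{x_i=\pm x_j,\ x_k=\pm x_l\}$. Hence
\[
|L_2|=\binom n2+4\binom n3+6\binom n3+12\binom n4
=\frac{n(n-1)(3n^2-5n+1)}{6}.\qedhere
\]
\end{proof}

\begin{remark}
Reiner and Roichman call a gallery $r_0$ \emph{accessible} if
$\dist(r_0,r)=|L_2(r_0,r)|$ for all $r$. We did not need this notion, but
their accessible gallery is easily recovered. The inequality $\geq$ always
holds, because each edge changes $L_2(r_0,\cdot)$ by one flat. If $g$ is
accessible for $\AAA_\ell$, then Proposition~\ref{prop:slide} and
\eqref{eq:split} give
\[
\dist(g^+,r)\leq\dist(g,\bar r)+|D(r)|=|L_2(g^+,r)|,
\]
so $g^+$ is accessible for $\AAA$. Repeating this lift along the modular flag
produces the gallery $r_0$ of \cite[\S4]{RR}.
\end{remark}

\end{document}
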